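\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title{Normality and Cohen-Macaulayness of ideals containing a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

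\begin{document}

\begin{abstract}
Endo, Goto, Hong, and Ulrich showed that an integrally closed $\m$-primary ideal in a $d$-dimensional regular local ring $(R,\m)$ has a Cohen-Macaulay normal Rees algebra when it has at most $d+2$ generators, because it then contains the equations of a regular surface. We determine all normal complete intersection surfaces $S=R/J$ that can play this role. For $R$ excellent with algebraically closed residue field, every integrally closed ideal containing $J$ has a Cohen-Macaulay normal Rees algebra if and only if $S$ is rational. Every such ideal has a Cohen-Macaulay Rees algebra if and only if $\ol{\q^{n+2}}\subseteq\q^n$ for all $n$ and all parameter ideals $\q$ of $S$. The latter condition holds for elliptic singularities and for some others. There is no restriction on the number of generators or on the characteristic, and the ideals need not be $\m$-primary.
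\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Rees algebra $\cR(I)=\bigoplus_{n\ge0}I^nt^n$ of an integrally closed ideal $I$ in a regular local ring $(R,\m)$ of dimension $d$. We write $\ol I$ for the integral closure of $I$, $\gr_I(R)$ for its associated graded ring, $\mu_R(I)$ for its minimal number of generators, and $v(R/I)$ for the embedding dimension of $R/I$. The ideal $I$ is called \emph{normal} when all its powers are integrally closed, which amounts to the normality of the domain $\cR(I)$.

\medskip

For $d=2$, the algebra $\cR(I)$ is normal by Zariski's theory of complete ideals (\cite[Appendix 5]{ZS}), and Cohen-Macaulay by a result of Lipman and Teissier (\cite[Proposition 5.5]{LT}). Lipman extended Zariski's theorem to rational surface singularities (\cite[Theorem 7.1]{L69}). Cutkosky proved that, when the residue field is algebraically closed, it extends to no other normal surface singularity (\cite{Cu}). Both properties can fail for $d\ge3$. The ideal $\ol{(X^2,Y^3,Z^7)}$ of $k[\![X,Y,Z]\!]$ is not normal, and Huckaba and Huneke found a normal ideal whose Rees algebra is not Cohen-Macaulay (\cite[Theorem 3.11]{HH}).

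\medskip

The known positive results in higher dimension concern $\m$-primary ideals. The algebra $\cR(I)$ is a Cohen-Macaulay normal domain if $\mu_R(I)=d$ by Goto (\cite{G}), if $\mu_R(I)=d+1$ by Ciuperc\u{a} (\cite{C1,C2}), and if $\mu_R(I)\le d+2$ by Endo, Goto, Hong, and Ulrich (\cite[Theorem 2.2]{EGHU}). The last authors also treated $d+3$ forms in characteristic zero (\cite[Theorem 3.4]{EGHU}). Ataka and Matsuoka reached $d+4$ for monomial ideals (\cite{AM}), and Matsuoka studied some weighted homogeneous families (\cite{M}). The bound $d+2$ is used only to show that $I$ contains an ideal $J$ such that $R/J$ is a regular surface, and this containment already gives the conclusion (\cite[Theorem 2.1]{EGHU}).

\medskip

We ask exactly which surfaces have this effect on the ideals containing their equations. In the next two statements, $(R,\m)$ is an excellent regular local ring of dimension $d\ge3$, and $J$ is a complete intersection ideal of height $d-2$ such that $S=R/J$ is normal.

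\medskip

\noindent{\bf Theorem~\ref{A}} {\it If $S$ is a rational singularity, then $\cR(I)$ is a Cohen-Macaulay normal domain for every integrally closed ideal $I\supseteq J$. Conversely, if $R/\m$ is algebraically closed and every integrally closed $\m$-primary ideal containing $J$ is normal, then $S$ is rational.}

\medskip

Regular rings count as rational, so this contains \cite[Theorems 2.1 and 2.2]{EGHU}. The other published bounds on $\mu_R(I)$ follow as well (Corollary~\ref{gens}). If only the Cohen-Macaulay property is required, the class of surfaces is larger, and it can again be described exactly.

\medskip

\noindent{\bf Theorem~\ref{B}} {\it Assume that $R/\m$ is infinite. If
\[\ol{\q^{n+2}}\subseteq\q^n\quad\text{for all $n\ge1$ and all parameter ideals $\q$ of $S$,}\tag{$*$}\]
then $\cR(I)$ is Cohen-Macaulay for every integrally closed ideal $I\supseteq J$. Conversely, if $R/\m$ is algebraically closed and $\cR(I)$ is Cohen-Macaulay for every integrally closed $\m$-primary ideal $I\supseteq J$, then $(*)$ holds.}

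\medskip

Rationality of $S$ is equivalent to $\ol{\q^{n+1}}\subseteq\q^n$ for all $\q$ and $n$. The two theorems therefore correspond to two consecutive values of the Brian\c{c}on-Skoda exponent. Condition $(*)$ holds for all elliptic singularities, and also for some that are not elliptic (Corollary~\ref{ell} and Example~\ref{nonell}). In characteristic zero we also remove the regularity of $R$ from the first half of Theorem~\ref{A} (Theorem~\ref{sing}).

\medskip

The descent from a generic surface section to $R$ is taken from \cite{EGHU} and rests on the specialization theorem of Hong and Ulrich (\cite{HU}). A rational double point already occurs as a generic section in the proof of \cite[Theorem 3.4]{EGHU}. The equations of $J$ are not generic elements of $I$, and we compare the two surfaces by a form of inversion of adjunction (compare \cite{EM}), proved here in all characteristics. In dimension two, the closest earlier results are Okuma's theorem that elliptic singularities have normal reduction number two (\cite{O}) and the work of Okuma, Rossi, Watanabe, and Yoshida on elliptic ideals (\cite{ORWY}). These mainly concern the filtration $\{\ol{\fa^n}\}$, whereas Theorem~\ref{dim2} concerns the ordinary powers of ideals that need not be normal.

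\section{Integrally closed ideals in dimension two}

Let $(O,\mathfrak o)$ be an excellent normal Gorenstein local domain. A \emph{model} of $O$ is an integral scheme that is projective and birational over $\Spec O$. We regard its dualizing sheaf as a sheaf of fractional ideals, with $\omega_O=O$. A valuation $\nu$ is \emph{divisorial} if its ring $(V,\pi V)$ dominates $O$ and is the local ring of a prime divisor on a normal model. Unless stated otherwise, $\nu(\pi)=1$. If $\omega_V=\theta V$, the \emph{log discrepancy} of $\nu$ is $A_O(\nu)=\nu(\pi)-\nu(\theta)$. We use the adjunction formula and the following standard facts (see \cite[Chapter 2]{K}).

\begin{itemize}
\item[(D1)] Let $O'$ be the local ring of the center of $\nu$ on a model. If $O'$ is normal and $\omega_{O'}=\theta O'$, then $A_O(\nu)=A_{O'}(\nu)-\nu(\theta)$. For the blowup of a regular ring along a regular center of codimension $e$, with exceptional equation $t$, one has $\theta=t^{1-e}$.
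\item[(D2)] If $O$ is regular with regular system of parameters $x_1,x_2,\dots$, then $A_O(\nu)\ge\sum_i\nu(x_i)$.
\end{itemize}

For $\dim O\ge2$, let $w_O(\nu)$ be the least value of $\nu(z)$ over all pairs $y,z\in O$ such that $\nu(y)=\nu(z)$ and the residue of $y/z$ is transcendental over $O/\mathfrak o$. Such $y$ and $z$ lie in $\mathfrak o$, so $w_O(\nu)\ge\nu(\mathfrak o)$.

\medskip

For the rest of this section, $(S,\n)$ is a two-dimensional excellent normal Gorenstein local domain with infinite residue field. For $j\in\{0,1\}$ we consider the condition
\[
A_S(\sigma)+j\,w_S(\sigma)>0\quad\text{for every divisorial valuation $\sigma$ of $S$.}\tag{$P_j$}
\]
An element $s$ lies in $\omega_X$ along the divisor of $\sigma$ exactly when $A_S(\sigma)+\sigma(s)>0$. Thus $(P_0)$ says that $H^0(\omega_X)=S$ for all resolutions $X$, that is, $S$ is rational. Clearly $(P_0)$ implies $(P_1)$.

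Let $\q=(g,h)$ be a parameter ideal, and let $X$ be a normal model on which $L=\q\cO_X$ is invertible. Put $H=H^2_\n(S)$, and for $n\in\mathbb Z$ put $\fc_n=H^0(X,\omega_X\otimes L^n)\subseteq S$. The vanishing and duality theorems of \cite{L78} give the following.

\begin{itemize}
\item[(V1)] $H^1(X,\omega_X)=0$. Dually, the natural map $H^1(X,\cO_X)\to H$ is injective.
\item[(V2)] The image of the natural map $H^1(X,L^n)\to H$ is $0:_H\fc_{-n}$.
\end{itemize}
We also use the theorem of Huneke and Itoh that $\q^n\cap\ol{\q^{n+1}}=\q^n\ol\q$ (see \cite[Section 2]{HU}). Part (1) of the next lemma is the usual Skoda argument (compare \cite{L94a}).

\begin{lem}\label{skoda}
{\rm(1)} $\fc_{n+1}=\q^n\fc_1$ for all $n\ge0$. \quad {\rm(2)} $\q:\ol\q\subseteq\q+\fc_1$.
\end{lem}

\begin{proof}
We use the Koszul sequence $0\to L^{-1}\to\cO_X^2\to L\to0$.

(1) Since $L$ is globally generated and $H^2$ vanishes on $X$, (V1) gives $H^1(\omega_X\otimes L^n)=0$ for $n\ge0$. Tensoring the Koszul sequence with $\omega_X\otimes L^n$ gives $\fc_{n+1}=\q\fc_n$ for $n\ge1$.

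(2) Let $s\in\q:\fc_1$. By (V2), the class $[s/gh]\in H$ is the image of some $\xi\in H^1(L^{-1})$. The classes $g\xi,h\xi\in H^1(\cO_X)$ map to zero in $H$, so they vanish by (V1). Hence $\xi$ is the image of an element of $H^0(L)=\ol\q$ under the connecting map. Thus $[s/gh]=[s'/gh]$ for some $s'\in\ol\q$, and $s\in\ol\q$. We have shown $\q:\fc_1\subseteq\ol\q$. Duality in the Gorenstein ring $S/\q$ gives the assertion.
\end{proof}

\begin{lem}\label{BS}
Condition $(P_j)$ holds if and only if $\ol{\q^{n+j+1}}\subseteq\q^n$ for all $n\ge1$ and all parameter ideals $\q$. In particular, $(P_1)$ is equivalent to $(*)$.
\end{lem}

\begin{proof}
Let $X$ be the normalized blowup of $\q=(g,h)$. Its exceptional divisors are those of the Rees valuations of $\q$. These are the divisorial valuations $\sigma$ for which $\sigma(g)=\sigma(h)$ and $g/h$ has transcendental residue.

If $(P_j)$ holds, then $A_S(\sigma)+j\sigma(\q)>0$ for these $\sigma$, that is, $1\in\fc_{-j}$. Hence $\ol{\q^{n+j+1}}\subseteq\fc_{n+1}\subseteq\q^n$.

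Conversely, assume the containments. The image of $H^1(L^j)$ in $H$ consists of the classes $[s/(gh)^a]$ with $s\in\ol{\q^{2a+j}}\subseteq\q^{2a-1}\subseteq(g^a,h^a)$. This image is zero, so $1\in\fc_{-j}$ by (V2). Now let $\sigma$ be any divisorial valuation, and choose $y,z$ realizing $w_S(\sigma)$. After changing $y$ by an element of high order, $(y,z)$ is a parameter ideal having $\sigma$ as a Rees valuation. Therefore $A_S(\sigma)+jw_S(\sigma)>0$.
\end{proof}

\begin{lem}\label{hered}
Let $Y$ be a normal model of $S$, and let $S'=\cO_{Y,P}$ be two-dimensional and Gorenstein. If $S$ satisfies $(P_j)$, then so does $S'$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ violates $(P_1)$ for $S'$, and let $y',z'\in S'$ realize $w_{S'}(\sigma)$. Write $\omega_{Y,P}=\theta S'$, and choose a resolution $\rho:X\to Y$ on which $\sigma$ appears. The sheaf $\omega_Y/\rho_*\omega_X$ has finite support, and $H^1(\rho_*\omega_X)\subseteq H^1(\omega_X)=0$. Hence there are $y,z\in H^0(\omega_Y)\subseteq S$ such that $y-y'\theta$ and $z-z'\theta$ lie in $(\rho_*\omega_X)_P$. By (D1),
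\[A_S(\sigma)+\sigma(z'\theta)=A_{S'}(\sigma)+\sigma(z')\le0<A_S(\sigma)+\sigma(z-z'\theta),\]
and likewise for $y$. So $y$ and $z$ have the same values and leading terms as $y'\theta$ and $z'\theta$, and $(P_1)$ fails for $S$. For $j=0$, use the same argument with $z'=1$.
\end{proof}

The following construction is used in both directions of our theorems. Let $\sigma_1,\dots,\sigma_e$ be divisorial valuations, and let
\begin{equation}\label{bdef}
\fb=\{s\in S\mid\sigma_i(s)\ge n_i\ \text{for all } i\},\qquad\text{where } n_i\le1-A_S(\sigma_i).
\end{equation}
Choose a resolution $X$ on which all $\sigma_i$ appear and $\fb\cO_X$ is invertible. Write $\fb\cO_X=\omega_X(D-B)$, where $D$ and $B$ are effective exceptional divisors without common components. The divisor of a valuation $\sigma$ on $X$ has coefficient $1-A_S(\sigma)-\sigma(\fb)$ in $D-B$. It follows that $H^0(\omega_X(D))=\fb$. By (V1), the restriction $\fb\to H^0(\omega_D)$ is surjective.

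\begin{lem}\label{free}
The divisors $B$ and $D$ are disjoint. Hence $\fb$ generates $\omega_D$.
\end{lem}

\begin{proof}
Let $\Delta=B|_D$, an effective Cartier divisor on $D$. All sections of $\omega_D$ come from $\fb$, so $H^0(\omega_D(-\Delta))=H^0(\omega_D)$. By duality, $H^1(\cO_D)\to H^1(\cO_D(\Delta))$ is bijective. Thus $H^0(\cO_D(\Delta))\to H^0(\cO_\Delta(\Delta))$ is surjective, and $\cO_D(\Delta)$ is generated by global sections at the points of $\Delta$. The same is true of $\omega_D(-\Delta)=\fb\cO_X|_D$, and hence of the tensor product $\omega_D$. Since every section of $\omega_D$ vanishes on $\Delta$, we conclude that $\Delta$ is empty.
\end{proof}

Following Wagreich (\cite{Wa}), a nonrational singularity is called \emph{elliptic} if $\chi(\cO_D)\ge0$ for all effective exceptional divisors $D$ on its resolutions.

\begin{cor}\label{ell}
If $S$ is elliptic, then it satisfies $(P_1)$.
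\end{cor}

\begin{proof}
Suppose that $\sigma$ violates $(P_1)$, and take $\fb=\{s\mid\sigma(s)\ge w_S(\sigma)\}$. The divisor of $\sigma$ is a component of $D$ on which $\omega_D$ has positive degree. Since $\omega_D$ is globally generated, $-2\chi(\cO_D)=\deg\omega_D>0$.
\end{proof}

\begin{thm}\label{dim2}
Let $\fa$ be an integrally closed $\n$-primary ideal of $S$ with minimal reduction $\q=(g,h)$. If $S$ satisfies $(P_1)$, then $\fa^3=\q\fa^2$ and $\gr_\fa(S)$ is Cohen-Macaulay. If $S$ satisfies $(P_0)$, then $\fa$ is also normal.
\end{thm}

\begin{proof}
Under $(P_0)$, Lemma~\ref{BS} and the Huneke-Itoh theorem give $\ol{\fa^{n+1}}=\q^n\fa$, so $\fa$ is normal. Assume $(P_1)$, and let $0\ne t\in\q:\fa^2$. We claim that $t\fa^3\subseteq\q^2$.

Define $\fb$ as in \eqref{bdef}, using the Rees valuations $\sigma_i$ of $\fa$ and
\[n_i=\min\{\sigma_i(t),\,1-A_S(\sigma_i)\}.\]
Then $t\in\fb$. Choose $X$ and $D$ as above, with $L=\fa\cO_X$ invertible as well.

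\medskip

\noindent{\it Step 1: $t\fa\subseteq\q\fb+\fc_1$.} Let $a\in\fa$. Since $ta\in\q:\fa$, Lemma~\ref{skoda} gives $ta=gt_1+ht_2+u$ with $u\in\fc_1$. Fix $\sigma=\sigma_i$ and set $\lambda=\min\{\sigma(t_1),\sigma(t_2)\}$. If $\lambda\ge1-A_S(\sigma)$, then $\lambda\ge n_i$. Otherwise $\lambda<w_S(\sigma)$ by $(P_1)$. As $g/h$ has transcendental residue, the leading terms of $gt_1$ and $ht_2$ cannot cancel. Hence
\[\sigma(gt_1+ht_2)=\sigma(\fa)+\lambda<\sigma(\fa)+1-A_S(\sigma)\le\sigma(u).\]
So $\sigma(ta)=\sigma(\fa)+\lambda$, and $\lambda\ge\sigma(t)\ge n_i$. Therefore $t_1,t_2\in\fb$.

\medskip

\noindent{\it Step 2: $\fb\fa\subseteq\q\fb+\fc_1$.} The restriction $H^0(\omega_X(D)\otimes L)\to H^0(\omega_D\otimes L)$ has kernel $\fc_1$, and $\fb$ maps onto $H^0(\omega_D)$. It is therefore enough to prove, for each connected component $C$ of $D$, that
\[\fa\,H^0(\omega_C)\subseteq M:=gH^0(\omega_C)+hH^0(\omega_C)\quad\text{in } H^0(\omega_C\otimes L).\]
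If $L\cdot C=0$, then one of $g,h$ generates $L|_C$, and this is clear.

Suppose $L\cdot C>0$. Then $C$ contains the divisor $E$ of some $\sigma_i$. Since $E\subseteq D$, we have $n_i\le\sigma_i(\fb)<1-A_S(\sigma_i)$, which forces $\sigma_i(t)=\sigma_i(\fb)$. By $(P_1)$, no two elements of $\fb$ have a nonconstant ratio as sections of $\omega_C$ on a component of $C$. So the globally generated sheaf $\omega_C$ has degree zero on each component, and a general section trivializes it. The section $t$ does not vanish on $E$, and $H^0(\cO_C)$ is an Artinian local ring. Thus $H^0(\omega_C)=H^0(\cO_C)\,t$. Now $M$ is an $H^0(\cO_C)$-module that contains $t\fa$ by Step 1. This proves Step 2.

\medskip

Applying Step 2 twice, we get $t\fa^3\subseteq\fb\fa^3\subseteq\q^2\fb\fa+\fc_3\subseteq\q^2$, as claimed.

By Lemma~\ref{BS}, each element of $\fa^3$ has the form $gu_1+hu_2$. Since $\q/\q^2$ is free over $S/\q$, the claim gives $u_i\in\q:(\q:\fa^2)=\fa^2+\q$. Therefore
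\[\fa^3=\q\fa^2+(\q^2\cap\fa^3)=\q\fa^2\]
by the Huneke-Itoh theorem. That theorem also gives $\q\cap\fa^2=\q\fa$, so $\gr_\fa(S)$ is Cohen-Macaulay by the Valabrega-Valla criterion (\cite{VV}).
\end{proof}

\section{Cohen-Macaulay normal Rees algebras}

Until Theorem~\ref{sing}, $(R,\m,k)$ is an excellent regular local ring of dimension $d\ge3$ with $k$ infinite, $J$ is a complete intersection of height $c=d-2$, and $S=R/J$ is normal. The first lemma turns $(P_j)$ into an inequality on $R$. Its case $r=0$ has the advantage of passing at once to every ideal containing $J$.

\begin{lem}\label{inv}
Suppose that $S$ satisfies $(P_j)$. Let $x_1,\dots,x_r\in J$ be part of a regular system of parameters of $R$, where $r\ge0$. For a divisorial valuation $\nu$ of $R$, put
\[\Delta=A_R(\nu)-\sum_{i=1}^r\nu(x_i)-(c-r)\nu(J).\]
Then $\Delta+j\,w_R(\nu)>0$.
\end{lem}

\begin{proof}
We use induction on the positive integer $A_R(\nu)$. Enlarging $r$ does not increase $\Delta$, so we may assume that $r$ is maximal. If $r=c$, then (D2) applies. Otherwise write $J=(x_1,\dots,x_r,g_1,\dots,g_s)$ with $s=c-r\ge1$ and $g_i\in\m^2$.

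\medskip

\noindent{\it Step 1: the tangent cone.} Let $\q$ be a minimal reduction of $\n$. The Gorenstein ring $S/\q$ has embedding dimension $s$ and length $e(S)\ge2^s$. By Lemma~\ref{BS}, $\n^{j+2}\subseteq\q$, so its length is at most $s+1+j$. Thus either $s=1$ and $e(S)\le2+j$, or $j=1$, $s=2$, and $e(S)=4$. In each case the $g_i$ have a common order $o$ modulo $(x_1,\dots,x_r)$, and $e(S)=o^s$. Hence their initial forms are a regular sequence. We may take $g_i\in\m^o$. The number $\epsilon=so-s-1$ satisfies $0\le\epsilon\le j$.

The blowup $Y_1$ of $\n$ is defined in the blowup of $\m$ by the elements $x_i/t$ and $g_i/t^o$, where $t$ is the exceptional equation. By adjunction, $\omega_{Y_1}=\n^\epsilon\cO_{Y_1}$.

\medskip

\noindent{\it Step 2: the normalization of $Y_1$.} Let $X$ be this normalization. By $(P_j)$ we have $\n^j\cO_X\subseteq\omega_X$. If $Y$ is a Gorenstein model finite over $Y_1$ with $\omega_Y=\n^j\cO_Y$, then $\omega_X$ is $\n^j$ times the conductor of $X\to Y$. So the conductor is trivial and $Y=X$.

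In particular, $Y_1$ is normal if $\epsilon=j$. Suppose it is not normal. Then $j=1$, $s=1$, and $o=2$. Moreover, $Y_1$ is singular along a component of the exceptional conic, so this conic is a double line. The reduced line $\Lambda$ is regular of codimension $r+2$ in the blowup of $\m$, with local ideal $\p=(x_1/t,\dots,x_r/t,t,\ell)$. Modulo the $x_i/t$, the element $g_1/t^2$ lies in $\p^{(2)}=\p^2$. It therefore has the form $\alpha\ell^2+\beta\ell t+\gamma t^2$, and reduction modulo $t$ shows that $\alpha$ is a unit. Blow up $\Lambda$. The strict transform $Y_2$ of $Y_1$ is obtained locally by adjoining the integral element $\ell/t$. It is a local complete intersection, and $\omega_{Y_2}=\n\cO_{Y_2}$ by adjunction. Thus $Y_2=X$.

\medskip

\noindent{\it Step 3: the induction.} We have embedded $X$ in a regular model of $R$, obtained by one or two blowups. Let $R'$ be the local ring of the center of $\nu$ on this model, and let $J'\subseteq R'$ be the ideal of $X$. It is generated by the strict transforms $x_i'$ of the $x_i$ and $s$ further elements. Put
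\[\Delta'=A_{R'}(\nu)-\sum_i\nu(x_i')-s\,\nu(J').\]

The first blowup lowers the log discrepancy by $(r+s+1)\nu(\m)$, each $\nu(x_i)$ by $\nu(\m)$, and $\nu(J)$ by at most $o\,\nu(\m)$. The second, if needed, lowers these by $(r+1)\nu(\p)$, by $\nu(\p)$, and by at most $2\nu(\p)$, respectively, where $0\le\nu(\p)\le\nu(\m)$. In all cases $\Delta\ge\Delta'-j\nu(\m)$. It remains to show that
\[\Delta'+j\big(w_R(\nu)-\nu(\m)\big)>0.\]
Recall that $w_R(\nu)\ge\nu(\m)$.

If $J'=R'$, then the nonunits among the $x_i'$, together with the equation of an exceptional divisor, are part of a regular system of parameters. So $\Delta'>0$ by (D2).

If $\dim R'/J'=1$, then $R'/J'$ is regular. The $c$ generators of $J'$ are then part of a regular system of parameters of length $c+1$, and again $\Delta'>0$.

Finally, let $\dim R'/J'=2$. Then $R'/J'$ satisfies $(P_j)$ by Lemma~\ref{hered}, and the residue field of $R'$ is finite over $k$. Dividing a pair that realizes $w_R(\nu)$ by a generator of $\m R'$ gives $w_R(\nu)-\nu(\m)\ge w_{R'}(\nu)$. Since $A_{R'}(\nu)<A_R(\nu)$, the induction hypothesis applies.
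\end{proof}

Let $I=(a_1,\dots,a_n)$ be an $\m$-primary ideal, and let $Z=(z_{il})$ be an $n\times c$ matrix of indeterminates. Set
\begin{equation}\label{gen}
R''=R[Z]_{\m R[Z]},\qquad F_l=\sum_{i=1}^nz_{il}a_i,\qquad S''=R''/(F_1,\dots,F_c).
\end{equation}
Where $a_i$ is invertible, $R[Z]/(F_1,\dots,F_c)$ is a polynomial ring over $R_{a_i}$. Hence $S''$ is a two-dimensional complete intersection that is regular on the punctured spectrum, and so it is a normal domain. Its quotient field has transcendence degree $c(n-1)$ over that of $R$.

\begin{lem}\label{generic}
If $S$ satisfies $(P_j)$ and $J\subseteq I$, then $S''$ satisfies $(P_j)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a divisorial valuation of $S''$. Let $\nu$ be its restriction to the quotient field of $R$, not normalized, with valuation ring $(V,\pi V)$. The residue field of $\sigma$ has transcendence degree $cn+1$ over $k$. So that of $\nu$ has transcendence degree at least $cn+1-c(n-1)=d-1$, and $\nu$ is divisorial.

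Say $IV=a_1V$ and $\omega_V=\theta V$. The ring $T=V[Z]/(F_1/a_1,\dots,F_c/a_1)$ is a polynomial ring over $V$, and it is birational over $R[Z]/(F_1,\dots,F_c)$. By adjunction, its relative dualizing module is generated by $a_1^c\theta$. The valuation $\sigma$ has a center on $T$, and $\pi$ is a regular parameter there. Thus (D1) and (D2) give
\[A_{S''}(\sigma)\ge\nu(\pi)-\nu(a_1^c\theta)=A_R(\nu)-c\,\nu(I)\ge A_R(\nu)-c\,\nu(J).\]
By Lemma~\ref{inv} with $r=0$, it now suffices to prove $w_{S''}(\sigma)\ge w_R(\nu)$.

Let $y\in R[Z]$ satisfy $\sigma(y)<w_R(\nu)$, and let $y_0$ be a coefficient of $y$ of least value. Then $\nu(y_0)\le\sigma(y)<w_R(\nu)$, so all coefficients of $y/y_0$ have residues algebraic over $k$. The residues of the $z_{il}$ are algebraically independent over $k$. Hence $y/y_0$ has a nonzero residue, algebraic over $k(Z)$, and $\sigma(y)=\nu(y_0)$. If $z\in R[Z]$ has the same value as $y$, then $y_0/z_0$ has residue algebraic over $k$. So $y/z$ has residue algebraic over $k(Z)$, as required.
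\end{proof}

To handle ideals that are not $\m$-primary we use a standard approximation. If $I$ is an integrally closed ideal of an excellent local ring $(R,\m)$, then for every $M$,
\begin{equation}\label{chev}
\ol{I+\m^N}\subseteq I+\m^M\quad\text{for all } N\gg0.
\end{equation}
Indeed, $I\widehat R$ is integrally closed and is the intersection of the ideals $\ol{I\widehat R+\m^N\widehat R}$, so Chevalley's lemma applies (see \cite{SH}). In particular, if the ideals $\ol{I+\m^N}$ are all normal, then $\ol{I^n}\subseteq\bigcap_M(I^n+\m^M)=I^n$, and $I$ is normal.

\begin{thm}\label{suff}
Let $I\supseteq J$ be an integrally closed ideal of $R$. If $S$ satisfies $(P_1)$, then $\cR(I)$ is Cohen-Macaulay. If $S$ satisfies $(P_0)$, then $\cR(I)$ is also normal.
\end{thm}

\begin{proof}
We may assume $I\ne R$. Over a pseudo-rational local ring, $\cR(I)$ is Cohen-Macaulay whenever $\gr_I(R)$ is (\cite[Theorem (5)]{L94}). So we work with $\gr_I(R)$. If $I$ has height $d-2$, then $I=J$ and $\gr_I(R)$ is a polynomial ring over $S$, which settles this case.

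\medskip

\noindent{\it Case 1.} Suppose that $I$ is $\m$-primary. Integral closedness is preserved modulo a generic element of an ideal of height at least two in an excellent equidimensional ring (\cite[Theorem 2.1 and Corollary 2.3]{HU}). Hence $IS''$ is integrally closed. By Lemma~\ref{generic} and Theorem~\ref{dim2}, its associated graded ring is Cohen-Macaulay. The $F_l$ form a superficial sequence, and the quotient has an associated graded ring of positive depth. By Sally's lemma (\cite[Lemmas 2.1 and 2.2]{HM}), their initial forms are a regular sequence on $\gr_{IR''}(R'')$. Thus this ring is Cohen-Macaulay, and so is $\gr_I(R)$.

Under $(P_0)$ the ideal $IS''$ is normal. We lift normality through one generic element $F$ at a time, as in \cite[Theorem 2.1]{EGHU}. If $I/(F)$ is normal, then $\ol{I^n}\subseteq I^n+(F)$. Since $\ol{I^n}:F=\ol{I^{n-1}}$ (\cite[Lemma 1.1(c)]{HU}), we get $\ol{I^n}=I^n+F\,\ol{I^{n-1}}$. Induction on $n$ shows that $I$ is normal.

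\medskip

\noindent{\it Case 2.} Suppose that $I$ has height $d-1$. Normality under $(P_0)$ follows from Case 1 and \eqref{chev}. Put $G=\gr_I(R)$ and $G'=G/H^0_\m(G)$. Then $\dim G'/\m G'\le d-1$, because $\m$ contains a nonzerodivisor on $G'$. For a minimal prime $\p$ of $I$, the ring $S_\p$ is a discrete valuation ring, so $I_\p$ is generated by $d-1$ elements. Consequently, for general elements $q_1,\dots,q_d\in I$ and $\fk=(q_1,\dots,q_{d-1})$, the following hold:
\begin{itemize}
\item $\fk+(q_d)$ is a reduction of $I$;
\item $\fk_\p=I_\p$ for all minimal primes $\p$ of $I$;
\item the initial forms of $q_1,\dots,q_{d-1}$ generate $G'$ in large degrees.
\end{itemize}
Choose $z\in\m\cap(\fk:I)$ outside the minimal primes of $I$. The third property gives integers $n$ and $N_0$ with
\begin{equation}\label{tors}
z^{N_0}I^{n+1}\subseteq z^{N_0}\fk I^n+I^{n+2}.
\end{equation}

For $N>N_0$ set $I_N=\ol{I+(z^N)}$, an $\m$-primary ideal. We claim that $Q_N=\fk+(q_d+z^N)$ is a reduction of $I_N$. Let $\nu$ be a discrete valuation centered at $\m$. If $\nu(\fk)=\nu(I)$, then clearly $\nu(Q_N)=\nu(I_N)$. If $\nu(\fk)>\nu(I)$, then \eqref{tors} gives $\nu(z^N)>\nu(I)=\nu(q_d)$, with the same conclusion. This proves the claim.

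By Case 1, the initial forms of $q_1,\dots,q_{d-1},q_d+z^N$ are a regular sequence on $\gr_{I_N}(R)$. Hence $\fk\cap I^n\subseteq\fk I_N^{n-1}$ for all $n\ge1$ and all large $N$. By \eqref{chev}, $\fk\cap I^n=\fk I^{n-1}$. The Valabrega-Valla criterion shows that the initial forms of $q_1,\dots,q_{d-1}$ are a regular sequence on $G$, with quotient $\gr_{IR_1}(R_1)$, where $R_1=R/\fk$.

It remains to see that this one-dimensional ring has no homogeneous socle. Let $a\in I^nR_1$ represent a socle element of degree $n$. Then $za\in IR_1$, so $z^2a=0$ by the choice of $z$. For large $N$ we obtain
\[(q_d+z^N)a=q_da\in I_N^{n+2}R_1,\]
and therefore $a\in I_N^{n+1}R_1$. By \eqref{chev}, $a\in I^{n+1}R_1$.
\end{proof}

In characteristic zero, a theorem of Elkik can replace the two lemmas of this section, and then the ambient ring may be singular.

\begin{thm}\label{sing}
Let $R$ be a local ring essentially of finite type over a field of characteristic zero. Let $J$ be generated by a regular sequence $f_1,\dots,f_c$, with $c\ge1$, such that $R/J$ is a two-dimensional rational singularity. Then $\cR(I)$ is a Cohen-Macaulay normal domain for every integrally closed ideal $I\supseteq J$.
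\end{thm}

\begin{proof}
A local ring of this kind has rational singularities if its quotient by a regular sequence does (\cite{El}). In particular, $R$ is a pseudo-rational Cohen-Macaulay normal domain. Let $I$ be $\m$-primary, and take $a_l=f_l$ for $l\le c$ in \eqref{gen}. Localize $R[Z]/(F_1,\dots,F_c)$ at the maximal ideal generated by $\m$ and the $z_{il}-\delta_{il}$. The elements $z_{il}-\delta_{il}$ form a regular sequence there, with quotient $R/J$. So this local ring is rational, and hence so is its localization $S''$. By \cite[Theorem 7.1]{L69} and \cite[Proposition 5.5]{LT}, integrally closed primary ideals of $S''$ of height two are normal and have reduction number at most one. The proof of Theorem~\ref{suff} now applies without change.
\end{proof}

\section{The case where $(P_j)$ fails}

We first construct ideals on the surface. Part (1) below is known by Cutkosky's theorem (\cite{Cu}); we include it because one construction gives both parts. The idea is to use a linear system that identifies two points.

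\begin{lem}\label{bad}
Let $(S,\n,k)$ be a two-dimensional complete normal Gorenstein local domain with $k$ algebraically closed.
\begin{enumerate}
\item If $(P_0)$ fails, then some integrally closed $\n$-primary ideal is not normal.
\item If $(P_1)$ fails, then some integrally closed $\n$-primary ideal $\fa$ satisfies $\fa^3\ne(g,h)\fa^2$ for all $g,h\in\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ violate $(P_j)$, and put $\fb=\{s\mid\sigma(s)\ge jw_S(\sigma)\}$. Choose $X$ and $D$ as after \eqref{bdef}. The divisor $E$ of $\sigma$ is a component of $D$. Pick distinct points $p_0,q_0\in E$ at which the reduced exceptional set is smooth. When $j=1$, let $y,z\in\fb$ realize $w_S(\sigma)$. We then also require that $z$ generate $\fb\cO_X$ at $p_0$ and $q_0$, and that $y/z$ take different values there.

Blowing up such a point on a component of multiplicity $\delta\ge2$ in $D$ produces a component of multiplicity $\delta-1$ in the new $D$. Repeating this, we may assume that there are points $p$ and $q$ over $p_0$ and $q_0$ which are smooth points of $D$, lie in the same connected component of $D$, and each lie on only one exceptional curve. Since $S$ is complete, there are prime divisors $C_p$ and $C_q$ on $X$ that meet the exceptional set transversally, and only at $p$ and $q$ respectively. Put
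\[\mathcal L=\omega_X(D+C_p+C_q),\qquad \mathcal L|_D=\omega_D(p+q),\qquad W=H^0(D,\mathcal L|_D).\]
As $C_p$ and $C_q$ are affine, (V1) gives $H^1(\omega_X(C_p+C_q))=0$. So $H^0(X,\mathcal L)\to W$ is surjective. Choose $0\ne e\in\n$ such that $\fa_0=eH^0(X,\mathcal L)\subseteq\n$. This ideal is integrally closed.

We use duality on $D$, with residues taking values in the injective hull of $k$. The image of the evaluation map $H^0(\cO_D)\to k^2$ at $p$ and $q$ is the diagonal. Dually, the image of $(\Res_p,\Res_q):W\to k^2$ is the antidiagonal. Together with Lemma~\ref{free}, this shows that
\begin{equation}\label{Wfacts}
\ell(W)=h^1(\cO_D)+1,\qquad\text{$W$ generates $\mathcal L|_D$,}\qquad\text{$W$ does not separate $p$ and $q$.}
\end{equation}

\medskip

\noindent(1) The birational map from $X$ to $\Proj\cR(\fa_0)$ is a morphism near $D$, and it sends $p$ and $q$ to the same point. It contracts no curve through $p$ or $q$, because $\mathcal L$ has positive degree on the components through these points. If $\Proj\cR(\fa_0)$ were normal, Zariski's main theorem would give $\cO_{X,p}=\cO_{X,q}$, which is impossible. So $\fa_0$ is not normal. By \eqref{chev}, some $\ol{\fa_0+\n^N}$ is not normal.

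\medskip

\noindent(2) Let $\fa=\ol{\fa_0+\n^N}$. For large $N$, \eqref{chev} shows that $e^{-1}\fa$ lies in $\mathcal L$ at the generic points of $D$, and that its image in the generic stalks of $\mathcal L|_D$ is $W$. Suppose $\fa^3=(g,h)\fa^2$. Since $D$ has no embedded points, we get $W^3=gW^2+hW^2$ in $H^0(\mathcal L^3|_D)$, where $g,h$ now denote the images in $W$. In particular, $g$ and $h$ generate $\mathcal L|_D$. After a general linear change, the zero scheme $\Gamma$ of $g$ is a Cartier divisor on $D$ that avoids $p$ and $q$. The section $h$ is invertible on $\Gamma$.

\medskip

\noindent{\it Step 1: $W^2=gW+hW$.} Consider the perfect symmetric pairing
\[\langle a,b\rangle=\Res_\Gamma(ab/g)\qquad\text{on } H^0(\mathcal L|_\Gamma).\]
This module has length $\deg\mathcal L|_D=2-2\chi(\cO_D)$. By \eqref{Wfacts}, the image $W_\Gamma$ of $W$ in it has length $\ell(W)-h^0(\cO_D)=1-\chi(\cO_D)$.

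For $a,b\in W$, the function $b/g$ has the same value at $p$ and $q$. So the residues of $ab/g\in H^0(\omega_D(\Gamma+p+q))$ at $p$ and $q$ cancel, and the residue theorem gives $\langle a,b\rangle=0$. Comparing lengths, we find $W_\Gamma^\perp=W_\Gamma$.

Now let $a,b,a'\in W$. On $\Gamma$ we have $aba'\in hW^2$, so $\langle ab/h,a'\rangle=0$. Hence $ab/h\in W_\Gamma$. Thus $ab-hb'$ vanishes on $\Gamma$ for some $b'\in W$, which means that it lies in $gW$.

\medskip

\noindent{\it Step 2: a contradiction.} Let $D_0$ be the reduced connected component of $D$ that contains $p$ and $q$. Let $\varphi:D_0\to Y$ be the morphism defined by $W$ onto its reduced image. By Step 1, the homogeneous coordinate ring of $Y$ is generated in degrees at most one as a module over $k[g,h]$. The direct image of $\cO_Y$ on $\mathbb P^1$ is therefore a quotient of a direct sum of copies of $\cO$ and $\cO(-1)$. So $H^1(\cO_Y)=0$.

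Put $P=\varphi(p)=\varphi(q)$. By Lemma~\ref{free}, the common zeros of the sections in $H^0(\omega_D)\subseteq W$ are exactly $p$ and $q$. Hence $\varphi^{-1}(P)=\{p,q\}$. On a small neighborhood $U$ of $P$, the ratio $y/z$ is a section of $\varphi_*\cO_{D_0}$, and it is a section of $\cO_Y$ on $U\setminus\{P\}$. It is not in $\cO_{Y,P}$, since its values at $p$ and $q$ differ. Adjoining it at $P$ gives a coherent sheaf
\[\cO_Y\subsetneq\mathcal F\subseteq\varphi_*\cO_{D_0}\]
with $\mathcal F/\cO_Y$ supported at $P$. Since $H^0(\mathcal F)=k=H^0(\cO_Y)$, we obtain $H^1(\cO_Y)\ne0$, a contradiction.
\end{proof}

The preimage of such an ideal in $R$ need not inherit its defect, so we first move the ideal deep into $\n$.

\begin{thm}\label{nec}
Let $R$, $J$, and $S$ be as in Section~3, with $k$ algebraically closed. If $S$ fails $(P_0)$, then some integrally closed $\m$-primary ideal $I\supseteq J$ is not normal. If $S$ fails $(P_1)$, then $\cR(I)$ is not Cohen-Macaulay for some such $I$.
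\end{thm}

\begin{proof}
The containments in Lemma~\ref{BS} are unaffected by completion, and so are the properties of $\m$-primary ideals in question. We may therefore assume that $R$ is complete. Let $\fa$ be given by Lemma~\ref{bad}, and choose $g,h\in R$ whose images generate a reduction $\q$ of $\fa$. For $N>m$ put
\[I=\ol{J+(h^{m+1},\,h^mg,\,g^N)}.\]

Suppose that $s\in R$ maps into $\ol{\fa^n}$. Then $s^e+c_1s^{e-1}+\dots+c_e\in J$ for some $e$ and some $c_i\in(g,h)^{ni}$. If $m\ge ne-1$, then $h^{mne}J\subseteq I^{ne}$. Multiplying the equation by $h^{mne}$ gives
\begin{equation}\label{lift}
h^{mn}s\in\ol{I^n}\qquad\text{for all large $m$, independently of $N$.}
\end{equation}
The ideal $h^m\fa$ of $S$ is integrally closed. By \eqref{lift} with $n=1$ and by \eqref{chev}, for fixed large $m$ and any $M$ we have
\begin{equation}\label{sand}
h^m\fa\subseteq IS\subseteq h^m\fa+\n^M\qquad\text{for } N\gg0.
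\end{equation}

Assume that $(P_0)$ fails, and let $s$ map to an element of $\ol{\fa^n}\setminus\fa^n$. If $I$ were normal for all large $N$, then \eqref{lift} and \eqref{sand} would give $h^{mn}s\in h^{mn}\fa^n+\n^M$ for all $M$. This would force $s\in\fa^n$ in $S$.

Assume that $(P_1)$ fails. The ideal $Q=J+(h^mg,\,h^{m+1}+g^N)$ is a minimal reduction of $I$. Indeed, if a valuation takes the same value on $h^{m+1}$ and $g^N$, then its value on $h^mg$ is no larger. The ideal $\fc_0=H^0(\omega_X)$ has finite colength and does not depend on the resolution $X$ of $S$. So $IS\subseteq\fc_0$ for large $m$ and $N$. Lemma~\ref{skoda}, applied to the parameter ideal $QS$, gives $\fc_0\,\ol{Q^2S}\subseteq QS$. Hence $I^3\subseteq Q$.

If $\cR(I)$ is Cohen-Macaulay, then so is $\gr_I(R)$ (\cite{GS}), and $I^3=Q\cap I^3=QI^2$ by \cite{VV}. If this held for all large $N$, then \eqref{sand} would give
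\[h^{3m}\fa^3\subseteq h^{3m}\q\fa^2+\n^M\qquad\text{for all } M.\]
Then $\fa^3=\q\fa^2$, contrary to the choice of $\fa$.
\end{proof}

\section{The two characterizations}

In the next two theorems, $(R,\m)$ is an excellent regular local ring of dimension $d\ge3$, and $J$ is a complete intersection of height $d-2$ such that $S=R/J$ is normal.

\begin{thm}\label{A}
Consider the following conditions.
\begin{enumerate}
\item $S$ is a rational singularity.
\item $\cR(I)$ is a Cohen-Macaulay normal domain for every integrally closed ideal $I\supseteq J$.
\item Every integrally closed $\m$-primary ideal $I\supseteq J$ is normal.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $R/\m$ is algebraically closed, the three conditions are equivalent.
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, the extension $R\to R[X]_{\m R[X]}$ preserves the hypotheses and reflects the conclusion, so we may assume that $R/\m$ is infinite. Since rationality is $(P_0)$, Theorems~\ref{suff} and \ref{nec} apply.
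\end{proof}

\begin{thm}\label{B}
Assume that $R/\m$ is infinite, and consider the following conditions.
\begin{enumerate}
\item $\ol{\q^{n+2}}\subseteq\q^n$ for all $n\ge1$ and all parameter ideals $\q$ of $S$.
\item $\cR(I)$ is Cohen-Macaulay for every integrally closed ideal $I\supseteq J$.
\item $\cR(I)$ is Cohen-Macaulay for every integrally closed $\m$-primary ideal $I\supseteq J$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and $(1)$ holds if $S$ is elliptic. If $R/\m$ is algebraically closed, the three conditions are equivalent.
\end{thm}

\begin{proof}
Combine Lemma~\ref{BS}, Corollary~\ref{ell}, and Theorems~\ref{suff} and \ref{nec}.
\end{proof}

To see how the earlier numerical results fit in, we record a special case that can be read off from the quadrics of the ideal.

\begin{cor}\label{gens}
Let $(R,\m,k)$ be any regular local ring of dimension $d\ge3$, and let $I$ be an integrally closed $\m$-primary ideal. Suppose that $v(R/I)\le2$, or that $v(R/I)=3$ and the quadrics in the defining ideal of the tangent cone of $R/I$, in three variables, are not all multiples of a single square. Then $\cR(I)$ is a Cohen-Macaulay normal domain. The hypothesis holds whenever $\mu_R(I)\le d+4$.
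\end{cor}

\begin{proof}
We may assume that $R$ is complete with infinite residue field. If $v(R/I)\le2$, apply Theorem~\ref{A} with $S$ regular. Otherwise let $x_1,\dots,x_{d-3}\in I$ be part of a regular system of parameters, and let $F$ be a generic element of $I$. As in \eqref{gen}, the ideal $(x_1,\dots,x_{d-3},F)$ defines a normal surface. Its tangent cone is the generic member of the given linear system of conics, and this member is reduced. Indeed, either the system consists of one reduced conic, or the generic member is the sum of a fixed part of degree at most one and an integral moving part. A normal double point with reduced tangent cone is rational (\cite[\S24]{L69}), so Theorem~\ref{A} applies.

For the last assertion, $I$ is $\m$-full, so $\mu_R(I)\ge\mu_R(I')$ for every ideal $I'\supseteq I$ (\cite[Theorem (2.4)]{G}, \cite[Theorem 3]{W}). Taking $I'=I+\m^2$ gives $\mu_R(I)\ge d+\binom{v(R/I)}2$, so $v(R/I)\le3$. If $v(R/I)=3$ and all the quadrics are multiples of $\ell^2$, then $I$ lies in $(x_1,\dots,x_{d-3},\ell^2)+\m^3$, which needs $d+5$ generators.
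\end{proof}

\begin{ex}
Let $R=k[\![X,Y,Z]\!]$ with $k$ algebraically closed of characteristic zero.
\begin{enumerate}
\item For $n\ge3$, the integrally closed ideal $I=(XY)+\m^n$ has $v(R/I)=3$ and $\mu_R(I)=2n+2$. Its Rees algebra is a Cohen-Macaulay normal domain.
\item The same conclusion holds for every integrally closed ideal containing $X^2+Y^3+Z^5$. This includes the ideal of every reduced curve on that surface.
\item The surfaces $X^2+Y^3+Z^7$ and $X^3+Y^3+Z^3$ are elliptic. Every integrally closed ideal containing one of these equations has a Cohen-Macaulay Rees algebra, and for each equation some of these ideals are not normal.
\item On the surface $X^2+Y^5+Z^{10}$, the valuation with weights $(5,2,1)$ has log discrepancy $-2$, and $Y/Z^2$ has transcendental residue. So $(P_1)$ fails, and some integrally closed $\m$-primary ideal containing this equation has a Rees algebra that is not Cohen-Macaulay.
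\end{enumerate}
\end{ex}

\begin{ex}\label{nonell}
With $R$ as above, let $S=R/(X^3+Y^2Z^2+Y^6+Z^6)$. On the chart $Z=t$, the blowup of $\n$ has the equation $x^3+ty^2+t^3+t^3y^6$. Its only singular point there has a smooth cubic as tangent cone, and the chart $Y=t$ is symmetric. Hence the blowup is normal with two simple elliptic points, and its dualizing sheaf is generated by $\n$. A resolution contains two curves of genus one, so $S$ is not elliptic.

If $\sigma$ is centered at a closed point of the blowup with local ring $S'$, then
\[A_S(\sigma)=A_{S'}(\sigma)-\sigma(\n)\quad\text{and}\quad w_S(\sigma)\ge w_{S'}(\sigma)+\sigma(\n).\]
Thus $A_S(\sigma)+w_S(\sigma)>0$ by Corollary~\ref{ell}. For the valuation of the exceptional line this sum equals $1$. Therefore $S$ satisfies the conditions of Theorem~\ref{B}.
\end{ex}

\begin{remark}
We have not proved an analogue of Theorem~\ref{sing} for condition $(*)$. Whether the implication $(1)\Rightarrow(2)$ of Theorem~\ref{B} holds for singular $R$ is left open.
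\end{remark}

\end{document}
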